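\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\title[Stable diffeomorphism and the bordism of a graph]{Stable diffeomorphism of homotopy equivalent 4-manifolds and the bordism of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~F.~Davis proved that the homotopy type of a closed, orientable, smooth 4-manifold with fundamental group $\pi$ determines its stable diffeomorphism type whenever $\kappa_2 : H_2(\pi;\Z_2)\to L_4(\Z\pi)$ is injective. His theorem also covers stable homeomorphism, Spin bordism, and the Kirby-Siebenmann invariant. We give a short proof of the whole theorem. The method is to attach a 3-cell along an immersed 2-sphere which carries the normal invariant. The two manifolds then differ by a bordism class over a graph.
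\end{abstract}

\maketitle

\section{Introduction}

Call smooth 4-manifolds $M$ and $N$ {\em stably diffeomorphic} when adding copies of $S^2\times S^2$ to each by connected sum makes them diffeomorphic, and define {\em stably homeomorphic} in the same way. Throughout, $M$ and $N$ are closed and connected, and $\ks(M)\in\Z_2$ is the Kirby-Siebenmann invariant.

For simply-connected 4-manifolds, Wall \cite{Wall64} showed that the stable diffeomorphism type depends only on the homotopy type. Teichner \cite{Teichner} found that this fails for some finite fundamental groups, even among orientable manifolds. Davis \cite{Davis} gave a sufficient condition on the fundamental group, in terms of a component
$$\kappa_2 : H_2(\pi;\Z_2)\to L_4(\Z\pi)$$
of the assembly map. (We write $L$ for $L^h$; the map is recalled in Definition \ref{kappa}.) The purpose of this note is to give a simpler proof of his theorem.

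\begin{theorem}[Davis]\label{main}
Let $\pi$ be a group for which $\kappa_2$ is injective. Let $M$ and $N$ be homotopy equivalent, closed, orientable, topological 4-manifolds with fundamental group $\pi$.
\begin{enumerate}
\item When both are smooth, $M$ is stably diffeomorphic to $N$.
\item When $\ks(M)=\ks(N)$, $M$ is stably homeomorphic to $N$.
\item When both are smooth and have $w_2=0$, there are Spin structures and identifications of the fundamental groups with $\pi$ for which $[M]=[N]$ in $\Omega_4^{Spin}(B\pi)$.
\item When both have $w_2=0$, the same holds in $\Omega_4^{TopSpin}(B\pi)$.
\item When both universal covers have $w_2=0$, one has $\ks(M)=\ks(N)$.
\end{enumerate}
\end{theorem}

The Borel/Novikov conjectures predict that $\kappa_2$ is injective for every torsion-free group. It is injective, for instance, for torsion-free groups satisfying the Farrell-Jones conjectures; see \cite[Section 1]{Davis} and \cite[Section 3]{Hambleton}.

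There are two earlier approaches to Theorem \ref{main}. Davis locates $[M]-[N]$ in the Atiyah-Hirzebruch or James spectral sequence and identifies it with the codimension 2 Kervaire invariant of the homotopy equivalence. To do so he lifts the normal invariant to $G$, passes through stable cohomotopy to Spin cobordism, and compares two spectral sequences under Poincar\'e duality. The refinement of Theorem \ref{main} by Kasprowski, Nicholson and Vesel\'a \cite{KNV} rests on this identification.

The second approach goes back to Wall \cite[Theorem 16.6]{Wall70} and is developed by Kirby and Taylor \cite[Theorems 18, 19 and 22]{KT}; see also Khan \cite[Proposition 3.5]{Khan} and Hambleton \cite[proof of Theorem A]{Hambleton}. One first observes that the Kervaire invariant is dual to a 2-sphere. Using the Kirby-Siebenmann formula for $\ks$, one checks that $w_2$ vanishes on this sphere. One then realizes the normal invariant by a Novikov pinch self-equivalence of $N$. The hard step is the calculation of the normal invariant of the pinch map, due to Cochran and Habegger \cite[Theorem 5.1]{CH} in the simply-connected case and extended in \cite{KT}.

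We keep the first observation of the second approach (Proposition \ref{sphere}) and replace the rest by the following argument (Theorem \ref{cell}). Immerse the sphere in $N$, with regular neighborhood $V$. Off $V$ the normal invariant vanishes, so after a normal bordism $M$ coincides with $N$ there. Attach a 3-cell to $N$ along the sphere. This does not change the fundamental group, and it turns $V$ into a graph, up to homotopy. Hence $[M]-[N]$ comes from the 4-dimensional bordism of a graph, which is that of a point because 3-manifolds bound. Comparing signatures (and, in one case, Kirby-Siebenmann invariants) shows that $M$ and $N$ are bordant.

No spectral sequence, duality in Spin bordism, or self-equivalence is needed. Nor is the formula for $\ks$, since part (5) is read off from the bordism. One argument serves for smooth and topological manifolds, Spin or not. We quote the foundations of surgery, the bordism groups of a point in dimensions 3 and 4, and, as Davis does, Kreck's criterion for stable diffeomorphism. In the topological case we also use transversality and the smoothability of punctured 4-manifolds \cite{FQ}.

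\section{Stable diffeomorphism and bordism}

Let $CAT$ stand for $O$ or $TOP$, according as manifolds are smooth or topological. Bundles are stable $CAT$ bundles, and $\nu_P$ is the stable normal bundle of $P$. Let $H$ be $SO$ or $Spin$ in the smooth case, and $STOP$ or $TopSpin$ in the topological case. Thus an $H$-structure on a bundle is an orientation or a Spin structure. The spaces $BSO$ and $BSTOP$ are simply-connected, with $\pi_2=\Z_2$ detected by $w_2$, while $BSpin$ and $BTopSpin$ are 2-connected.

\begin{definition}
Let $\eta$ be an oriented bundle over a space $X$. An {\em $(H,\eta)$-manifold} is a compact manifold $P$ with a map $p:P\to X$ and an $H$-structure on $\nu_P-p^*\eta$. We write $\Omega_n^H(X;\eta)$ for the bordism group of closed $(H,\eta)$-manifolds of dimension $n$. For $A\subset X$, the relative group $\Omega_n^H(X,A;\eta)$ is formed from those whose boundary maps to $A$.
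\end{definition}

These are the usual twisted bordism groups (compare \cite[Section 2]{Davis}). They are homotopy invariant, they have the exact sequence of a pair, and for $\eta=0$ they are the ordinary groups $\Omega_n^H(X)$. An $(H,\eta)$-structure on $P$ amounts to a lift of $\nu_P$ along the map
$$X\times BH\to BCAT$$
which classifies the sum of $\eta$ and the universal bundle. A map of connected spaces is {\em 2-connected} if it is bijective on $\pi_1$ and surjective on $\pi_2$.

\begin{theorem}[Kreck {\cite[Theorem C and Section 2]{Kreck}}]\label{Kreck}
Let $B\to BCAT$ be a fibration, and let $M$ and $N$ be closed $CAT$ 4-manifolds with equal Euler characteristics. Suppose $\nu_M$ and $\nu_N$ have 2-connected lifts to $B$ which are bordant over $B$. Then $M$ and $N$ are stably diffeomorphic if $CAT=O$, and stably homeomorphic if $CAT=TOP$.
\end{theorem}

Kreck takes $B$ to be the normal 1-type. The form above follows by mapping $B$ to the corresponding stage of the Moore-Postnikov factorization of $B\to BCAT$.

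We also need the following classical facts. See \cite[Chapters VII and VIII]{Kirby} for the smooth case, and \cite[pp.~322--325]{KS} with \cite[Section 9.5]{FQ} for the topological case.
\begin{itemize}
\item $\Omega_3^H=0$ for all four choices of $H$.
\item The signature is injective on $\Omega_4^{SO}$, $\Omega_4^{Spin}$ and $\Omega_4^{TopSpin}$.
\item $(\sign,\ks):\Omega_4^{STOP}\to\Z\oplus\Z_2$ is an isomorphism.
\end{itemize}
They imply that altering a 4-manifold over a graph has little effect on its bordism class.

\begin{lemma}\label{graph}
Let $\Gamma\subset X$ be homotopy equivalent to a finite wedge of circles, and let $P$ and $Q$ be closed 4-dimensional $(H,\eta)$-manifolds. Suppose they share a compact codimension zero submanifold $C$, on which their maps to $X$ and their $H$-structures agree, and that $P-\interior C$ and $Q-\interior C$ map into $\Gamma$. Suppose also that $\sign P=\sign Q$ and, if $H=STOP$, that $\ks(P)=\ks(Q)$. Then $[P]=[Q]$ in $\Omega_4^H(X;\eta)$.
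\end{lemma}

\begin{proof}
Consider the exact sequence
$$\Omega_4^H(\Gamma;\eta)\to\Omega_4^H(X;\eta)\to\Omega_4^H(X,\Gamma;\eta).$$
As in Conner and Floyd \cite{CF}, the cylinder $P\times I$ is a relative bordism from $P\times 0$ to $C\times 1$, because the rest of its boundary maps into $\Gamma$. The same holds for $Q$. So $[P]$ and $[Q]$ both map to $[C]$, and $[P]-[Q]$ is the image of some $z\in\Omega_4^H(\Gamma;\eta)$.

An oriented bundle over a wedge of circles is trivial. If there are $m$ circles, then
$$\Omega_4^H(\Gamma;\eta)\cong\Omega_4^H(\Gamma)\cong\Omega_4^H\oplus(\Omega_3^H)^m=\Omega_4^H.$$
The class $z$ has signature $\sign P-\sign Q=0$, and if $H=STOP$ it also has $\ks=0$. Hence $z=0$.
\end{proof}

\section{Surgery}

We begin with Sullivan's description of normal invariants; see \cite[Chapter 2]{MM}, \cite[Sections 0--2]{KT}, and, for topological transversality, \cite[Section 9.5]{FQ}. Let $N$ be a closed, oriented $CAT$ 4-manifold. A map $g:N\to G/CAT$ gives an $\R^r$-bundle $E\to N$ and a map $t:E\to\R^r$ which is a proper homotopy equivalence on each fiber. Make $t$ transverse to $0$ and put $M_g=t^{-1}(0)$. The projection $f_g:M_g\to N$ has degree one. Since $M_g$ has a framed normal bundle in $E$, there is an isomorphism
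\begin{equation}\label{normal}
\nu_{M_g}\cong f_g^*(\nu_N-E).
\end{equation}
A homotopy equivalence $f:M\to N$ has a {\em normal invariant} $\hat f\in[N,G/CAT]$. For any representative $g$ of $\hat f$, the maps $f$ and $f_g$ are {\em normally bordant}. This provides a cobordism $W$ from $M$ to $M_g$, a map $F:W\to N$ extending $f$ and $f_g$, and an isomorphism $\nu_W\cong F^*(\nu_N-E)$ extending \eqref{normal}.

The space $G/CAT$ is connected, with
\begin{equation}\label{homotopy}
\pi_1(G/CAT)=0,\qquad \pi_2(G/CAT)=\Z_2,\qquad \pi_3(G/CAT)=0,
\end{equation}
and $G/O\to G/TOP$ is an isomorphism on these groups.

\begin{definition}
The {\em codimension 2 Kervaire invariant} $k(f)\in H^2(N;\Z_2)$ is the pullback under $\hat f$ of the nonzero class in $H^2(G/CAT;\Z_2)$. For smooth manifolds it is the same in both categories.
\end{definition}

Next we recall assembly. Let $\LL$ be the 1-connective quadratic $L$-spectrum of $\Z$, whose zeroth space is $G/TOP$. It is a module over the connective symmetric $L$-spectrum $\LL^\bullet$, a ring spectrum with $\pi_0=\Z$. The assembly map $A:H_4(B\pi;\LL)\to L_4(\Z\pi)$ is natural in $\pi$ and is an isomorphism for the trivial group. Let $c:N\to B\pi$ induce an isomorphism on fundamental groups. By Quinn and Ranicki \cite[Sections 16 and 18]{Ranicki}, $N$ has an orientation $[N]_{\LL}\in H_4(N;\LL^\bullet)$, and the surgery obstruction of $g\in[N,G/TOP]=H^0(N;\LL)$ is
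\begin{equation}\label{assembly}
A\,c_*(g\cap[N]_{\LL})\in L_4(\Z\pi).
\end{equation}

Let $k:\LL\to\Sigma^2H\Z_2$ be the map to the bottom Postnikov stage. Its fiber is 3-connected by \eqref{homotopy}, so the reduced homology of a connected space $Y$ with coefficients in the fiber vanishes in degrees at most 4. Hence
$$k_*:\widetilde H_4(Y;\LL)\to H_2(Y;\Z_2)$$
is an isomorphism, where $\widetilde H_4(Y;\LL)$ is the kernel of $H_4(Y;\LL)\to H_4(pt;\LL)$.

\begin{definition}\label{kappa}
The map $\kappa_2$ is the composite
$$H_2(\pi;\Z_2)\xrightarrow{\ k_*^{-1}\ }\widetilde H_4(B\pi;\LL)\xrightarrow{\ A\ }L_4(\Z\pi).$$
\end{definition}

In \cite{Davis} the first arrow is obtained from the 2-local splitting of $\LL$ in \cite{TW}. This gives the same map: a splitting yields a right inverse $H_2(Y;\Z_2)\to H_4(Y;\LL)$ of $k_*$, and naturality for $Y\to pt$ forces its image into the reduced group.

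The hypothesis on $\kappa_2$ is used only in the next proposition. It is known (see the proof of \cite[Proposition 3.5]{Khan}), and we derive it directly from the definition.

\begin{proposition}\label{sphere}
Let $f:M\to N$ be a homotopy equivalence of closed, oriented 4-manifolds with fundamental group $\pi$. If $\kappa_2$ is injective, there is a map $s:S^2\to N$ with
\begin{equation}\label{dual}
s_*[S^2]=k(f)\cap[N]\in H_2(N;\Z_2).
\end{equation}
\end{proposition}

\begin{proof}
We may take $CAT=TOP$. Put $u=\hat f\cap[N]_{\LL}\in H_4(N;\LL)$. We claim that $k_*u=k(f)\cap[N]$. The composite $\LL^\bullet\wedge\LL\to\LL\to\Sigma^2H\Z_2$ is determined by its effect on the bottom homotopy group $\pi_0\LL^\bullet\otimes\pi_2\LL=\Z_2$, so it is the product of the truncation $\LL^\bullet\to H\Z$ with $k$. The truncation carries $[N]_{\LL}$ to an ordinary fundamental class, and the claim follows.

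Since $f$ is a homotopy equivalence, $Ac_*u=0$ by \eqref{assembly}. Mapping $\pi$ to the trivial group shows that $c_*u$ lies in $\widetilde H_4(B\pi;\LL)$. Therefore
$$\kappa_2\,c_*(k(f)\cap[N])=Ac_*u=0,$$
and so $c_*(k(f)\cap[N])=0$. One can build $B\pi$ from $N$ by attaching cells of dimension at least 3. The kernel of $c_*$ on $H_2(N;\Z_2)$ is then spanned by the attaching spheres of the 3-cells, so each of its elements comes from $\pi_2N$.
\end{proof}

We come to the main step. It places no condition on the fundamental group.

\begin{theorem}\label{cell}
Let $f:M\to N$ be a homotopy equivalence of closed, orientable $CAT$ 4-manifolds, and let $s:S^2\to N$ satisfy \eqref{dual}. Put $X=N\cup_sD^3$, with inclusion $i:N\to X$. Suppose given an oriented bundle $\eta$ over $X$ and an $H$-structure on $\nu_N-i^*\eta$. If $H=STOP$, suppose that $\ks(M)=\ks(N)$. Then there is an $H$-structure on $\nu_M-f^*i^*\eta$ for which
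$$[M,i\circ f]=[N,i]\in\Omega_4^H(X;\eta).$$
\end{theorem}

\begin{corollary}\label{cor}
Let $f:M\to N$ be a homotopy equivalence of closed, orientable 4-manifolds with fundamental group $\pi$. If some $s:S^2\to N$ satisfies \eqref{dual}, then statements (1)--(5) of Theorem \ref{main} hold for $M$ and $N$.
\end{corollary}

Theorem \ref{main} follows from Proposition \ref{sphere} and Corollary \ref{cor}.

\begin{proof}[Proof of Corollary]
Work in the smooth category for (1) and (3), and in the topological category otherwise. The maps $i$ and $i\circ f$ are 2-connected, and $\chi(M)=\chi(N)$.

Suppose first that $s^*w_2(N)=0$. This is so whenever the universal cover of $N$ is Spin, since $s$ lifts to it. Take $H=Spin$ or $TopSpin$. If $w_2(N)=0$, take $\eta=0$. Otherwise take $\eta$ to be an extension of $\nu_N$ over $X$, which exists because $s^*\nu_N$ is trivial. Either way $\nu_N-i^*\eta$ has a Spin structure, and Theorem \ref{cell} gives
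$$[M,i\circ f]=[N,i]\in\Omega_4^H(X;\eta).$$
Since $\ks$ is a bordism invariant, this proves (5). When $\eta=0$, extend $c:N\to B\pi$ over the 3-cell and push the equality forward to $\Omega_4^H(B\pi)$; this proves (3) and (4). Since $BH$ is 2-connected, the lifts of $\nu_M$ and $\nu_N$ to $X\times BH$ are 2-connected, and Theorem \ref{Kreck} gives (1) and (2) in this case.

It remains to prove (1) and (2) when $s^*w_2(N)\ne0$. Take $H=SO$ or $STOP$ and $\eta=0$. Theorem \ref{cell} applies, because (2) assumes $\ks(M)=\ks(N)$. The lift of $\nu_N$ to $X\times BH$ is bijective on $\pi_1$, and on $\pi_2$ it is
$$(i_*,w_2):\pi_2N\to\pi_2X\oplus\Z_2.$$
This is onto, since $i_*$ is onto and $[s]$ maps to $(0,1)$. The same is true for $M$, as $w_2(M)=f^*w_2(N)$. Theorem \ref{Kreck} again finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem]
Changing $s$ by a homotopy changes $X$ only by a homotopy equivalence relative to $N$. So we may assume that $s$ is a smooth immersion whose only multiple points are finitely many transverse double points. (If $N$ is topological, first move $s$ off a point, and use a smooth structure on the complement of that point \cite[Section 8.2]{FQ}.) Let $V$ be a compact regular neighborhood of $s(S^2)$, and put
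$$C=N-\interior V,\qquad \Gamma=V\cup_sD^3\subset X.$$
Then $\Gamma$ deformation retracts to $s(S^2)\cup_sD^3$, which is a 3-ball with finitely many pairs of boundary points identified. Thus $\Gamma$ is homotopy equivalent to a wedge of circles, one for each double point.

We next show that $\hat f|_C$ is null-homotopic. Under Poincar\'e-Lefschetz duality, restriction $H^2(N;\Z_2)\to H^2(C;\Z_2)$ corresponds to
$$H_2(N;\Z_2)\to H_2(N,V;\Z_2)\cong H_2(C,\partial C;\Z_2).$$
This map kills $s_*[S^2]$, so $k(f)|_C=0$. Every component of $C$ has nonempty boundary, so the cohomology of $C$ vanishes above degree 3 for all coefficient groups. By \eqref{homotopy}, $k(f)|_C$ is therefore the only obstruction to a null-homotopy. By homotopy extension, $\hat f$ has a representative $g$ which sends a neighborhood of $C$ to the base point.

Form $E$ and $t$ from this $g$. Near $C$ the bundle $E$ is a product and $t$ is the projection to $\R^r$. This is already transverse to $0$, so we can make $t$ transverse without changing it over $C$. Then $f_g^{-1}(C)=C$, and over $C$ both $f_g$ and the isomorphism \eqref{normal} are the identity. The rest of $M_g$ maps into $V$.

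Now we supply the $H$-structures. The universal bundle over $G/CAT$ is fiber homotopy trivial, so its Stiefel-Whitney classes vanish in positive degrees. Give it a Spin structure extending the standard one at the base point. Pulling back along $g$ gives a Spin structure on $E$ which is the product structure over $C$. Let $(W,F)$ be a normal bordism from $f$ to $f_g$. We have
$$\nu_W-F^*i^*\eta\;\cong\;F^*\bigl((\nu_N-i^*\eta)-E\bigr),$$
so the given $H$-structure on $\nu_N-i^*\eta$ and the Spin structure on $E$ make $(W,i\circ F)$ an $(H,\eta)$-manifold. With the structures induced on its two ends,
$$[M,i\circ f]=[M_g,i\circ f_g]\in\Omega_4^H(X;\eta).$$
By construction, $M_g$ and $N$ carry the same $H$-structure on $C$.

Finally, $f$ has degree one for the resulting orientations, because $f_g$ does. Since $f$ is a homotopy equivalence, $\sign M_g=\sign M=\sign N$. If $H=STOP$, then also $\ks(M_g)=\ks(M)=\ks(N)$. Lemma \ref{graph}, with $P=M_g$ and $Q=N$, gives $[M_g,i\circ f_g]=[N,i]$.
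\end{proof}

\begin{remark}
The double point loops of $s$ may be essential in $N$, and we make no attempt to remove them. They become the circles of $\Gamma$, and each contributes only a copy of $\Omega_3^H=0$.
\end{remark}

\begin{example}
Both cases in the proof of Corollary \ref{cor} occur. The first covers all Spin manifolds. For the second, let $f:M\to\C P^2$ be Freedman's homotopy equivalence with $\ks(M)\ne0$ \cite{Freedman}. A sphere $s$ satisfying \eqref{dual} exists by the Hurewicz theorem. It must have $s^*w_2\neq0$, since otherwise the first case would give $\ks(M)=0$. This example also shows that the condition on $\ks$ in Theorem \ref{cell} cannot be dropped.
\end{example}

\noindent{\bf Note:} The longer arguments yield information beyond Theorem \ref{main}. Davis's calculation applies when the Kervaire invariant is not dual to a sphere, which is what \cite{KNV} needs when $\kappa_2$ has a kernel. The pinch construction produces self-equivalences, which is what \cite{Khan} needs for exactness of the surgery sequence. Our proof is shorter because it asks only for a bordism over $N\cup_sD^3$, and for Theorem \ref{main} that is enough.

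\begin{thebibliography}{99}

\bibitem{CH} T.~D.~Cochran and N.~Habegger, {\em On the homotopy theory of simply connected four manifolds}, Topology {\bf 29} (1990), 419--440.

\bibitem{CF} P.~E.~Conner and E.~E.~Floyd, {\em Differentiable periodic maps}, Springer, 1964.

\bibitem{Davis} J.~F.~Davis, {\em The Borel/Novikov conjectures and stable diffeomorphisms of 4-manifolds}, Geometry and topology of manifolds, Fields Inst. Commun. 47, Amer. Math. Soc., 2005, 63--76; arXiv:math/0406084.

\bibitem{Freedman} M.~H.~Freedman, {\em The topology of four-dimensional manifolds}, J. Differential Geom. {\bf 17} (1982), 357--453.

\bibitem{FQ} M.~H.~Freedman and F.~Quinn, {\em Topology of 4-manifolds}, Princeton Univ. Press, 1990.

\bibitem{Hambleton} I.~Hambleton, {\em A stability range for topological 4-manifolds}, arXiv:2209.01189.

\bibitem{KNV} D.~Kasprowski, J.~Nicholson and S.~Vesel\'a, {\em Stable equivalence relations on 4-manifolds}, Proc. Lond. Math. Soc. (3) {\bf 131} (2025), e70101.

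\bibitem{Khan} Q.~Khan, {\em On smoothable surgery for 4-manifolds}, Algebr. Geom. Topol. {\bf 7} (2007), 2117--2140.

\bibitem{Kirby} R.~C.~Kirby, {\em The topology of 4-manifolds}, Lecture Notes in Math. 1374, Springer, 1989.

\bibitem{KS} R.~C.~Kirby and L.~C.~Siebenmann, {\em Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud. 88, Princeton Univ. Press, 1977.

\bibitem{KT} R.~C.~Kirby and L.~R.~Taylor, {\em A survey of 4-manifolds through the eyes of surgery}, Surveys on surgery theory, Vol.~2, Ann. of Math. Stud. 149, Princeton Univ. Press, 2001, 387--421; arXiv:math/9803101.

\bibitem{Kreck} M.~Kreck, {\em Surgery and duality}, Ann. of Math. (2) {\bf 149} (1999), 707--754.

\bibitem{MM} I.~Madsen and R.~J.~Milgram, {\em The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Stud. 92, Princeton Univ. Press, 1979.

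\bibitem{Ranicki} A.~A.~Ranicki, {\em Algebraic $L$-theory and topological manifolds}, Cambridge Tracts in Math. 102, Cambridge Univ. Press, 1992.

\bibitem{TW} L.~Taylor and B.~Williams, {\em Surgery spaces: formulae and structure}, Algebraic topology, Waterloo 1978, Lecture Notes in Math. 741, Springer, 1979, 170--195.

\bibitem{Teichner} P.~Teichner, {\em Topological 4-manifolds with finite fundamental group}, Ph.D. thesis, Mainz, 1992.

\bibitem{Wall64} C.~T.~C.~Wall, {\em On simply-connected 4-manifolds}, J. London Math. Soc. {\bf 39} (1964), 141--149.

\bibitem{Wall70} C.~T.~C.~Wall, {\em Surgery on compact manifolds}, Academic Press, 1970.

\end{thebibliography}

\end{document}
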